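\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\fX{\mathfrak{X}}
\def\rL{\mathrm{L}}
\def\eps{\varepsilon}

\begin{document}
\baselineskip=15pt

\title{Pinchings and the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of Bourin's pinching theorem: if the essential numerical range of $A$ contains the unit disc, then every uniformly strict sequence of contractions is an operator diagonal of $A$. An approximate diagonal is produced in a single step, and Banach's contraction principle makes it exact. The same argument covers normal diagonals, hence the results of Bourin and Lee on conditional expectations onto a masa. It also yields pinchings with finitely many blocks.

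\section{The pinching theorem}

The two theorems below are due to Bourin \cite{B}, and they are the basis of the article of Bourin and Lee \cite{BL}. Our purpose is to give them a simple common proof.

Throughout, $\cH$ is a separable Hilbert space of infinite dimension and $\rL(\cH)$ is the algebra of its bounded operators. Scalars are complex, except in Section 2.3, where we treat real spaces. We write $A_{\cF}$ for the compression of $A$ to a subspace $\cF$, $\simeq$ for unitary equivalence, $W(A)$ for the numerical range, and $\cD$ for the closed unit disc. Of the essential numerical range we use only one of its standard definitions,
\begin{equation}\label{We}
W_e(A)=\bigcap_{{\rm codim}\,\cF<\infty}\overline{W}(A_{\cF}).
\end{equation}
In particular $W_e(A)$ is closed. For plane sets, $\mathcal{A}\subset_{st}\mathcal{B}$ stands for $\mathcal{A}+\eps\cD\subset\mathcal{B}$ with some $\eps>0$.

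\begin{theorem}\label{pinching}
Suppose that $A\in\rL(\cH)$ satisfies $W_e(A)\supset\cD$, and let $X_1,X_2,\dots$ be operators on nonzero separable Hilbert spaces with $\sup_i\|X_i\|<1$. Then $\cH$ is the orthogonal sum of subspaces $\cH_1,\cH_2,\dots$ such that $A_{\cH_i}\simeq X_i$ for every $i$.
\end{theorem}

\begin{theorem}\label{pinchingnormal}
The same conclusion holds for an arbitrary $A\in\rL(\cH)$ if the $X_i$ are normal and $\bigcup_i W(X_i)\subset_{st}W_e(A)$.
\end{theorem}

Let $\cK_i$ be the space on which $X_i$ acts, and put $\cK=\bigoplus_i\cK_i$ and $X=\bigoplus_iX_i$. With $P_i$ the projection of $\cK$ onto $\cK_i$, the pinching
$$
\cP(B)=\sum_i P_iBP_i,\qquad B\in\rL(\cK),
$$
satisfies $\|\cP(B)\|=\sup_i\|P_iBP_i\|\le\|B\|$. We shall prove the following statement.

\begin{theorem}\label{main}
Let $A\in\rL(\cH)$. If $X$ is a compression of a normal operator $N$ on a separable space, and $\sigma(N)\subset_{st}W_e(A)$, then $\cP(V^*AV)=X$ for some unitary $V:\cK\to\cH$.
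\end{theorem}

Both theorems follow, with $\cH_i=V\cK_i$. For Theorem \ref{pinching}, write $X=\rho Y$ with $0<\rho<1$ and $\|Y\|\le 1$, and let $N$ be $\rho$ times Halmos' unitary dilation \cite{H},
$$
N=\rho\begin{pmatrix} Y&(I-YY^*)^{1/2}\\ (I-Y^*Y)^{1/2}&-Y^*\end{pmatrix}.
$$
For Theorem \ref{pinchingnormal}, take $N=X$, whose spectrum lies in the closure of $\bigcup_iW(X_i)$.

The proof of Theorem \ref{pinching} in \cite{B} (see also \cite[Section 5.6]{B2}) has three stages. A strict contraction is realized exactly as a compression of $A$, by means of the Berg--Weyl--von Neumann theorem and an averaging argument. The compression is then made to capture a fixed part of a given vector, while its complement keeps a large essential numerical range. Finally, this is iterated along a dense sequence of vectors in order to exhaust $\cH$. M\"uller and Tomilov \cite{MT1}, also by an inductive exhaustion, extended the theorem to strict contractions with $\sum_i(1-\|X_i\|)=\infty$. We do not recover that extension.

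The proof given here needs neither an exact compression nor an exhaustion, nor even the convexity of numerical ranges. Its main point is that an isometry can be turned into a unitary with an arbitrarily small change on each $\cK_i$. Hence an approximate compression, which is immediate from \eqref{We}, is already an approximate pinching. One small rotation then corrects all the blocks at once.

Several ingredients have precedents. The choice of vectors in Lemma \ref{compress} is classical \cite{AS,B}, and the reduction to a normal dilation is in \cite{B}. Lemma \ref{unitary} is a relative of the averaging in \cite{B}, where an unwanted block is spread over many good ones. The fixed point step follows the usual proof of the inverse function theorem. A different scheme of successive approximations is used for compressions in \cite{MT2}.

The proof occupies Section 2. Section 3 derives the results of \cite{BL} on diagonals with respect to a masa, and Section 4 is about finite pinchings.

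\section{Proof of the pinching theorem}

Let $A$, $X$, $N$ be as in Theorem \ref{main}, and fix $\eps>0$ with $\sigma(N)+\eps\cD\subset W_e(A)$. After dividing $A$, $X$, $N$ and $\eps$ by $\|A\|$, we may assume that $\|A\|=1$.

\subsection{Two lemmas}

The first lemma gives an approximate copy of $X$, together with an off-diagonal entry $\eps I$ that will be used for the correction.

\begin{lemma}\label{compress}
For each $\delta>0$ there are isometries $S,T:\cK\to\cH$ with orthogonal ranges such that
\begin{equation}\label{ST}
\|S^*AS-X\|\le\delta,\qquad \|S^*AT-\eps I\|\le\delta,\qquad \|T^*AS\|\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cL\supset\cK$ be the space of $N$. On $\cL\oplus\cL\oplus\cL$, the operator
$$
M=\begin{pmatrix} N&\eps I&0\\ 0&N&\eps I\\ \eps I&0&N\end{pmatrix}
\simeq\bigoplus_{\omega^3=1}(N+\eps\omega I)
$$
is normal, with spectrum in $W_e(A)$. By the spectral theorem, $M$ is within $\delta/2$ of an operator that is diagonal in an orthonormal basis $\{e_n\}$, with eigenvalues $\lambda_n\in W_e(A)$. By \eqref{We} we can choose, one after another, unit vectors $x_n\in\cH$ with
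$$
|\langle x_n,Ax_n\rangle-\lambda_n|\le\delta/2,\qquad x_n\perp x_k,\ Ax_k,\ A^*x_k\quad(k<n).
$$
If $J$ is the isometry $e_n\mapsto x_n$, then $J^*AJ$ is diagonal in $\{e_n\}$, and so $\|J^*AJ-M\|\le\delta$. Set $Sh=J(h,0,0)$ and $Th=J(0,h,0)$ for $h\in\cK$.
\end{proof}

\begin{lemma}\label{unitary}
For each isometry $S:\cK\to\cH$ and each $\delta>0$ there is a unitary $U:\cK\to\cH$ such that
\begin{equation}\label{US}
\|\cP(U^*BU)-\cP(S^*BS)\|\le 2\delta\|B\|,\qquad B\in\rL(\cH).
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $m\ge 4/\delta^2$ and unit vectors $u_i\in\cK_i$. Let $F$ be the projection onto the closed span $\cF$ of the orthonormal vectors
$$
m^{-1/2}(u_{km+1}+\dots+u_{km+m}),\qquad k=0,1,2,\dots
$$
Each $\cK_i$ is orthogonal to all of them but one, so $\|FP_i\|=m^{-1/2}\le\delta/2$. The spaces $\cF$ and $\cH\ominus S(\cF^{\perp})\supset S\cF$ are both separable and infinite dimensional. Define $U$ to be $S$ on $\cF^\perp$, and on $\cF$ to be any unitary between these two spaces. Then $U$ is unitary and $U-S=(U-S)F$, whence $\|(U-S)P_i\|\le\delta$. Thus $\|P_iU^*BUP_i-P_iS^*BSP_i\|\le2\delta\|B\|$ for all $i$.
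\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem \ref{main}]
For $G\in\rL(\cH)$, write $[A,G]=AG-GA$ and
$$
e^{-G}Ae^{G}=A+[A,G]+R(G).
$$
The map $R$ is smooth and vanishes at $0$ together with its derivative. So there is $r\in(0,1/4]$ such that $R$ is $\eps/4$-Lipschitz on the ball $\|G\|\le r$. Put $\delta=\eps r/6$, take $S,T,U$ from the two lemmas, and set $\Phi(B)=\cP(U^*BU)$. This is a linear map of norm one.

For a block diagonal operator $Z=\cP(Z)\in\rL(\cK)$, let
$$
G_Z=TZS^*-SZ^*T^*.
$$
This operator is skew-adjoint and real-linear in $Z$. As $S$ and $T$ have orthogonal ranges, $\|G_Z\|=\|Z\|$ and
\begin{equation}\label{linear}
S^*[A,G_Z]S=(S^*AT)Z+Z^*(T^*AS).
\end{equation}
The unitary $V_Z=e^{G_Z}U$ satisfies
\begin{equation}\label{key}
\cP(V_Z^*AV_Z)=X+\eps Z+E(Z),
\end{equation}
where $E(Z)$ is the block diagonal operator
$$
E(Z)=\big(\Phi(A)-X\big)+\big(\Phi([A,G_Z])-\eps Z\big)+\Phi(R(G_Z)).
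$$
Consider these three terms on the ball $\|Z\|\le r$.
\begin{itemize}
\item The first is constant. By \eqref{ST} and \eqref{US}, its norm is at most $3\delta=\eps r/2$.
\item The second is real-linear in $Z$. By \eqref{ST} and \eqref{linear}, $\cP(S^*[A,G_Z]S)$ is within $2\delta\|Z\|$ of $\eps Z$. By \eqref{US}, it is within $4\delta\|Z\|$ of $\Phi([A,G_Z])$. Hence this term is Lipschitz with constant $6\delta\le\eps/4$.
\item The third is $\eps/4$-Lipschitz and vanishes at $0$.
\end{itemize}
Therefore $Z\mapsto-E(Z)/\eps$ is $1/2$-Lipschitz and its value at $0$ has norm at most $r/2$. It maps the closed ball of radius $r$, in the Banach space of block diagonal operators, into itself. By the contraction principle it has a fixed point $Z$, and then \eqref{key} reads $\cP(V_Z^*AV_Z)=X$.
\end{proof}

\subsection{Real spaces}

Theorems \ref{pinching} and \ref{pinchingnormal} also hold for real spaces, with numerical ranges taken in the complexifications. Lemma \ref{unitary} and Section 2.2 apply unchanged over the reals, so we only have to find real $S,T$ in Lemma \ref{compress} when $A$ and $X$ are real. We work in the complexifications, where a bar denotes conjugation and inner products are linear in the second variable.

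In the proof of Lemma \ref{compress}, require in addition that
$$
x_n\perp \bar x_k,\ A\bar x_k,\ A^*\bar x_k\quad(k<n),\qquad
\langle\bar x_n,x_n\rangle=\langle\bar x_n,Ax_n\rangle=0.
$$
This can be achieved. Indeed, the conditions involving $k<n$ define a subspace of finite codimension. The same selection of vectors gives in it a three dimensional subspace on which $A$ compresses to a diagonal matrix with entries within $\delta/2$ of $\lambda_n$. On that subspace the two complex quadratic forms $\langle\bar x,x\rangle$ and $\langle\bar x,Ax\rangle$ vanish at a common unit vector, since two conics in the projective plane meet. We take this vector as $x_n$.

Now $\langle\bar x_j,x_k\rangle=\langle\bar x_j,Ax_k\rangle=0$ for all $j,k$. Put $\bar Sh=\overline{S\bar h}$, and define $\bar T$ likewise. Then $(S+\bar S)/\sqrt2$ and $(T+\bar T)/\sqrt2$ are real isometries with orthogonal ranges. Substituting them for $S,T$ replaces each of $S^*AS$, $S^*AT$, $T^*AS$ by the mean of itself and its conjugate, so \eqref{ST} still holds.

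\section{Expectations onto a masa}

Let $\fX$ be a maximal abelian $*$-subalgebra (masa) of $\rL(\cH)$. Let $\bE_{\fX}$ be any conditional expectation onto $\fX$, that is, a unital positive $\fX$-bimodule map $\rL(\cH)\to\fX$.

\subsection{General operators}

For a normal $A$, Kennedy and Skoufranis \cite{KS} showed that any $X\in\fX$ with spectrum in the convex hull of $\sigma_e(A)$ is a norm limit of operators $\bE_{\fX}(UAU^*)$ with $U$ unitary. Bourin and Lee obtained the following exact version \cite[Corollary 3.3]{BL}.

\begin{cor}\label{masa}
If $A\in\rL(\cH)$ and $X\in\fX$ satisfy $W(X)\subset_{st}W_e(A)$, then there is a unitary $U\in\rL(\cH)$ with $\bE_{\fX}(UAU^*)=X$.
\end{cor}

\begin{proof}
Being infinite dimensional, $\fX$ contains an infinite sequence of nonzero, mutually orthogonal projections $P_i$ with sum $I$. They commute with the normal operator $X$. Theorem \ref{main}, with $\cK=\cH$ and $N=X$, gives $B=UAU^*$ such that $P_iBP_i=P_iX$. Hence, for all $i$,
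$$
P_i\,\bE_{\fX}(B)=P_i\,\bE_{\fX}(B)P_i=\bE_{\fX}(P_iBP_i)=P_iX. \qedhere
$$
\end{proof}

\subsection{Idempotents}

Loreaux and Weiss \cite{LW} proved that each bounded sequence is a diagonal of an idempotent. The extension to masas is \cite[Corollary 3.6]{BL}; we include it with the best constant.

\begin{cor}\label{idem}
Let $\alpha>0$. There is an idempotent $Q$ of norm $2\alpha+1$ such that every $X\in\fX$ with $\|X\|<\alpha$ equals $\bE_{\fX}(UQU^*)$ for some unitary $U$. No idempotent of smaller norm has this property.
\end{cor}

\begin{proof}
Let $Q$ be the direct sum of infinitely many copies of $\left(\begin{smallmatrix}1&0\\a&0\end{smallmatrix}\right)$, where $a>0$ and $\sqrt{1+a^2}=2\alpha+1$. The numerical range of this matrix is the elliptic disc $|z|+|z-1|\le2\alpha+1$. It contains $\alpha\cD$ and lies in $W_e(Q)$, so Corollary \ref{masa} applies.

Conversely, a nonzero idempotent has the form $Q=\left(\begin{smallmatrix}I&0\\C&0\end{smallmatrix}\right)$ on $(\ker Q)^\perp\oplus\ker Q$. Then $(Q+Q^*-I)^2=(I+C^*C)\oplus(I+CC^*)$, so $\|Q+Q^*-I\|=\|Q\|$. If $\bE_{\fX}(UQU^*)=-tI$ with $t>0$, then $\bE_{\fX}$ sends $U(Q+Q^*-I)U^*$ to $-(2t+1)I$, and thus $\|Q\|\ge2t+1$. Let $t\uparrow\alpha$.
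\end{proof}

For $\alpha=1$ the least norm is therefore $3$. The value $\sqrt{5+2\sqrt5}$ in the arXiv version of \cite{BL} comes from a slip in a derivative: the polynomial $r^4+4r^2-1$ there should be $3r^2-1$.

\section{Finite pinchings}

Since nothing has to be exhausted, finitely many infinite dimensional blocks are enough. We have not found the next statement in the literature.

\begin{prop}\label{finite}
Let $A\in\rL(\cH)$ with $W_e(A)\supset\cD$, let $0<\eps<1$, and let $m\ge(20\|A\|/\eps)^4$. If $X_1,\dots,X_m\in\rL(\cH)$ have norms at most $1-\eps$, then $\cH=\cH_1\oplus\dots\oplus\cH_m$ with $A_{\cH_i}\simeq X_i$ for every $i$.
\end{prop}

\begin{proof}
Use the dilation $N$ of Section 1 with $\rho=1-\eps$, and rescale as in Section 2. Now $\|A\|=1$, $\eps\le1$ and $m\ge(20/\eps)^4$. We have
$$
R(G)=\sum_{n\ge2}\frac1{n!}\,[\cdots[[A,G],G]\cdots,G],
$$
and the $n$-fold commutator is $n2^nr^{n-1}$-Lipschitz on $\|G\|\le r$. So $R$ is Lipschitz there with constant $2(e^{2r}-1)$, which is at most $8r$ for $r\le1/2$. We may thus take $r=\eps/32$ and $\delta=\eps^2/192$ in Section 2.2, and then $m\ge4/\delta^2$. The number of blocks matters only in Lemma \ref{unitary}. Its proof goes through with $\cF=\{(h,\dots,h):h\in\cH\}$, which is infinite dimensional and satisfies $\|FP_i\|=m^{-1/2}$.
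\end{proof}

The number of blocks must grow with $\|A\|$. Indeed, let $A$ be the direct sum of the unilateral shift and a scalar $t\ge1$. The positive operator $I+(A+A^*)/2$ has norm $t+1$, and the norm of a positive block matrix is at most the sum of the norms of its diagonal blocks. Hence $X_1=\dots=X_m=0$ forces $m\ge\|A\|+1$.

\begin{question}
Does Proposition \ref{finite} hold as soon as $m\ge c\|A\|/\eps$, for an absolute constant $c$?
\end{question}

\end{document}
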